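# Rotation complexes of traveling salesman polyhedra are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theis showed that the tight triangular part of the polar of the graphical traveling salesman polyhedron flattens onto a subdivision of part of the polar of the symmetric traveling salesman polytope. We determine exactly which subdivided polytopes occur in this *rotation complex*. Up to projective equivalence, they are all rational regular subdivisions of rational polytopes. The main ingredient is a facet of the traveling salesman polytope that ceases to be a facet when one city is duplicated. This answers the 0-node lifting question in the negative. We also disprove Theis's conjecture on the parsimonious property.

## 1. Introduction

Let $V$ be a set of $n\ge5$ cities and $E(V)$ the set of its pairs. The polytope $S_n$ is the convex hull of the tours (Hamiltonian cycles) on $V$. The polyhedron $P_n$ is the convex hull of the connected Eulerian multigraphs on $V$.

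Let $d_v$ be the incidence vector of the pairs containing $v$, and let $\mathcal D$ be the span of the $d_v$. The degree equations $d_v\cdot\xi=2$ define the affine hull of $S_n$ and cut $S_n$ out of $P_n$ as a face. A face is *good* if it lies in no hyperplane $\xi_e=0$.

For $a\in\mathbb R^{E(V)}$ put
$$t_{v,xy}(a)=a_{vx}+a_{vy}-a_{xy}.$$
Let $E^v(a)$ be the set of pairs $xy\subseteq V-v$ minimizing $t_{v,xy}(a)$. It depends only on $a$ modulo $\mathcal D$. The vector $a$ is *metric* if all $t_{v,xy}(a)\ge0$, and *tight triangular* (TT) if the minimum is $0$ for every $v$. Adding degree equations brings each inequality $a\cdot\xi\ge\alpha$ into a unique TT form.

### Previous results

Naddef and Rinaldi [NR] proved that every facet of $P_n$ is a nonnegativity, degree or TT facet. They also proved that the TT form of a good facet of $S_n$ defines a facet of $P_n$, now called an *NR facet*. Oswald, Reinelt and Theis [ORT] showed that other TT facets exist for $n\ge9$.

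Let $z$ be the barycenter of $S_n$, and let
$$S_n^\triangle=\{a\in\mathcal D^\perp: a\cdot(\xi-z)\ge-1\text{ for all }\xi\in S_n\}.$$
Let $\mathcal C_n$ be the complex of faces of $S_n^\triangle$ conjugate to good faces. Theis's rotation complex $\mathcal R_n$ is a subdivision of $\mathcal C_n$. His main results [T, Theorems 3.2 and 3.3] are as follows.

- **(T1)** Two points lie in the same relatively open cell of $\mathcal R_n$ if and only if they lie in the same relatively open face of $\mathcal C_n$ and have the same sets $E^v$ for all $v$.
- **(T2)** Passing to TT forms identifies $\mathcal R_n$ with the complex of bounded TT faces of the polar of $P_n$. In particular, vertices of $\mathcal R_n$ correspond to TT facets of $P_n$, and adjacent vertices give facets sharing a ridge.

These results leave open which faces and which subdivisions occur. The universality theorem of Billera and Sarangarajan [BS] realizes all 0/1-polytopes as faces of traveling salesman polytopes, but does not concern their polars.

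### New results

Let $Q$ be a nonempty rational polytope and let $\ell_1,\dots,\ell_m$ be rational affine functions. They define a *rational regular subdivision* of $Q$. Two points share an open cell if they lie in the same relatively open face of $Q$ and the same indices attain $\max_j\ell_j$ at both.

**Theorem 1.**

(a) On every face of $\mathcal C_n$, the complex $\mathcal R_n$ induces a rational regular subdivision.

(b) Conversely, let $\Delta$ be any rational regular subdivision of a rational polytope $Q$. For every $n\ge n_0$ there are a face $\Phi$ of $\mathcal C_n$ and a projective isomorphism $Q\to\Phi$ carrying $\Delta$ onto the restriction of $\mathcal R_n$ to $\Phi$. Here $n_0$ is polynomial in the encoding length of the $\ell_j$ and of an inequality description of $Q$.

Part (a) is immediate from (T1): use the functions $-\sum_v t_{v,x_vy_v}$, over all choices of one pair $x_vy_v$ for each $v$. The new content is (b).

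**Corollary 2.** There is $\varepsilon>0$ such that, for all large $n$, at least $2^{\varepsilon n}$ different TT facets of $P_n$ meet $S_n$ in one and the same face, of codimension at least $\varepsilon n$ in $S_n$.

I know of no earlier result showing that this codimension is unbounded.

The *0-node lifting* of a TT inequality $a\cdot\xi\ge\alpha$ at $u$ adds a city $u'$ with $a_{uu'}=0$ and $a_{u'x}=a_{ux}$, and keeps $\alpha$. It is known to preserve facets of $P_n$. For $S_n$, sufficient conditions were given in [NR] and by Queyranne and Wang [QW], whose conditions covered all nontrivial facets then known. The general question is recorded as open in [T, §1].

**Theorem 3.** For every $n\ge61$, some TT inequality defines a facet of $S_n$ but has a 0-node lifting that does not define a facet of $S_{n+1}$.

Let $B$ be a system of NR facet inequalities. Let $R_B$ be the polyhedron defined by $B$, $\xi\ge0$ and $d_v\cdot\xi\ge2$. It is *parsimonious* if imposing the degree equations never changes the minimum of a metric objective. Let $\mathcal G_B$ be the ridge graph of $P_n$ restricted to the TT facets outside $B$. Theis proved that if $R_B$ is parsimonious, then every component of $\mathcal G_B$ contains an NR facet. He conjectured the converse [T, §6].

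**Theorem 4.** The converse is false, even when $B$ contains all subtour elimination inequalities.

## 2. Tools

Throughout, *forest* means a union of vertex-disjoint paths. A vertex is *free* in a forest if its degree is at most one. A pair $e\notin F$ is *addable* to $F$ if $F+e$ is a forest.

Let $s\ge0$ be a weight vector on a set $D$ of pairs. An *optimal forest* is a forest in $D$ of maximum weight $\sigma$. A vector $b\in\mathbb R^D$ is *level* if it is constant on the optimal forests. We call $s$ *rigid* if every level vector is a multiple of $s$. A level vector vanishes on each pair of $D$ that is addable to an optimal forest.

We use sequential lifting [P]. For $e\notin D$ put
$$s_e=\sigma-\max\{s(F):F\subseteq D,\ F+e\text{ is a forest}\}\ \ge 0.$$
On $D+e$ the optimum is still $\sigma$, and some optimal forest contains $e$. Hence lifting preserves rigidity.

**Lemma 5.** Let $s\ge0$ be defined on $E(X)$, and suppose that each vertex of $X$ is free in some optimal forest. Let $V=X\sqcup Z$ with $|Z|\ge3$. Extend $s$ by zero, and let $G_s$ be the face of $S_n$ on which $s$ is maximal.

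(a) Every optimal forest, and every pair meeting $Z$, lies in a tour of $G_s$.

(b) Each class modulo $\mathcal D$ contains at most one vector supported on $E(X)$.

(c) If $b$ is constant on $G_s$, its class contains such a vector $b'$, and $b'$ is level. If that constant is the maximum of $b$ on $S_n$, then $b'_e\ge0$ for every edge $e$ of an optimal forest.

*Proof.* A tour restricts to a forest on $X$, and every forest extends to a tour. This gives (a).

Fix $z_0,z_1,z_2\in Z$. A spanning star plus one edge has a nonsingular vertex-edge incidence matrix. So each class has exactly one representative $b'$ vanishing on $z_1z_2$ and on all pairs at $z_0$. This gives (b).

Let $b$ be constant on $G_s$, let $F$ be optimal, and let $xy\subseteq V-z_0$ be addable to $F$. Extend $F\cup\{xy,z_1z_2\}$ to a Hamiltonian cycle on $V-z_0$. Inserting $z_0$ into either $xy$ or $z_1z_2$ gives a tour of $G_s$. Hence $b'_{xy}=b'_{z_1z_2}=0$.

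Thus $b'$ vanishes on all pairs meeting $Z$, and it takes the value $b'(F)$ on every tour containing $F$. So $b'$ is level. Inserting $z_0$ into an edge $e\in F$ instead gives a tour of value $b'(F)-b'_e$. This proves the last claim. ∎

### Networks

A *network* consists of disjoint vertex sets of size at least two, called *teeth*, and disjoint triples, called *handles*. The three vertices of a handle are its *ports*, and they lie in three different teeth. Each tooth has at least one *private* vertex, meaning one that is not a port. The edges are the pairs inside a tooth or a handle. Such systems underlie the bipartition inequalities of Boyd and Cunningham [BC].

A port is *absorbed* by a forest $F$ if it has two $F$-edges in its handle. Write $\operatorname{ab}(\cdot)$ for the number of absorbed ports. Each handle $H$ and each tooth $T$ satisfy
$$|F\cap E(H)|\le1+\operatorname{ab}(H),\qquad |F\cap E(T)|\le|T|-1-\operatorname{ab}(T).\tag{1}$$

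If equality holds for $H$, then $F\cap E(H)$ is a path, called its *link*. We say that $H$ links the teeth containing the two ends and *skips* the third tooth.

If equality holds for $T$, its unabsorbed vertices form a path. This path contains a private vertex. So a port that ends a link is an end of this path and has degree two. In particular, $T$ has at most two links.

A *state* of a collection of handles and teeth is a forest consisting of one edge in each handle and a Hamiltonian path in each tooth. Any choice of one-edge links that forms a forest on the contracted teeth extends to a state. A tooth with $k$ links then has $2-k$ free ends, which can be placed at any of its unlinked vertices. A tooth is *isolated* if it is a component.

**Lemma 6.** Suppose a tooth $T$ and a handle $H=\{v,p,q\}$ share $v$, and $s$ is constant on $E(T)\cup E(H)$. If some optimal forest contains $pq$ and has $T$ isolated, then every level vector $b$ is constant on $E(T)\cup E(H)$.

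*Proof.* Any Hamiltonian path of $T$ may be used, so $b$ is constant on $E(T)$. Choose one ending with an edge $xv$. Replacing $pq$ by $pv$ or by $qv$ shows that $b$ is constant on $E(H)$. Replacing $pq,xv$ by $pv,qv$ shows that the two constants agree. ∎

## 3. A facet with a parity property

We build a facet in which a special city $u$ always uses zero or two edges of half-integral weight. In the construction, giving up one edge, the valve, frees ends of paths. An amplifier turns one free end into two possible neighbors of $u$.

### Construction

The *core* has four handles $H_i=\{v_{ij}:j\ne i\}$, for $i,j\in\{1,2,3,4\}$, and six teeth $T_{ij}\ni v_{ij},v_{ji}$.

There are three *amplifiers*. Each has its own handles $J_1,J_2,J_3$ and its own teeth $U_{12},U_{13},U_{23},Y$. The union of these four teeth is its *interior*. The handle $J_i$ has one port in each of the two teeth $U_{ij}$, and a third port $o_i$, where
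$$o_1\in T_{12},\qquad o_2\in T_{34},\qquad o_3\in Y.$$
The core vertices $o_1,o_2$ are the *inputs* of the amplifier. Its *outputs* are $o_3$ and the private vertices of $U_{12}$.

Each tooth may have any positive number of private vertices. Let $X$ consist of the network and one more vertex $u$. With one private vertex per tooth, $|X|=24+3\cdot11+1=58$.

We assign the following weights:

- $1$ to all network edges and to the *valve* $v_{13}v_{23}$;
- $\frac12$ to the pairs joining $u$ to an output;
- $0$ to all other pairs that meet an amplifier interior and avoid $u$ (the *zero pairs*).

Let $D$ be the set of these pairs. The missing pairs lie inside the core or contain $u$. Let $\rho$ be the number of edges in a state of the whole network. By (1), no forest has more than $\rho$ network edges.

**Proposition 7.** These weights extend to a rigid $s\ge0$ on $E(X)$ with optimum $\sigma=\rho+1$, such that $s_e\in\mathbb Z$ if $u\notin e$, and $s_{ux}\in\{0,\frac12\}$ for all $x$. Every vertex is free in some optimal forest.

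### Amplifier states

We name three configurations.

- The *closed* state has links $U_{13}-U_{12}-U_{23}-Y$.
- The state *open at $o_1$* has links $o_1-U_{13}-U_{23}-U_{12}$, with $Y$ isolated.
- The configuration *active at $o_1$* is obtained from the open state by making a private $c\in U_{12}$ and $o_3$ free, and adding $cu$ and $uo_3$. It is a single path hanging from $o_1$.

Open and active at $o_2$ are defined symmetrically.

**(A1)** *Suppose a forest has equality in (1) throughout an amplifier, and neither input ends a link. Then each output has two edges inside the amplifier.*

Indeed, $J_1$ and $J_2$ give the links $U_{13}-U_{12}-U_{23}$. So the private vertices of $U_{12}$ are inner vertices of its path. A link $U_{13}-U_{23}$ would close a cycle, so $o_3$ ends a link.

**(A2)** *For each interior vertex $x$, some state links at most one input and has $x$ as an end of a component contained in the interior.*

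For $x\in Y$ use an open state. Otherwise choose the indices so that $x\in U_{ij}$ is private or is a port of $J_i$. Start from the closed state and let $J_i$ skip $U_{ij}$ instead. If $i=3$, no input is linked. If $i\ne3$, the closed path is cut in two, and only the piece not containing $x$ is linked to $o_i$.

**(A3)** *Each of the four teeth is isolated in some state.*

For $Y$ use an open state. For $U_{ij}$, let $J_i$ and $J_j$ skip it, and let the third handle $J_k$ have a link at $o_k$.

**(A4)** *Let $x,y$ be nonadjacent interior vertices or inputs, not both inputs. Then $xy$ is addable to some state so that afterwards both inputs have degree at most one.*

If $x$ is private in $Y$ and $y$ is a port of $J_3$, or vice versa, isolate the tooth of that port.

In all other cases we can represent $x$ and $y$ by ports of different handles $J_i,J_j$. A port represents itself, and a private vertex is represented by a port of its tooth. Let $J_i,J_j$ skip these ports, and let $J_k$ link $o_k$ to $U_{ik}$.

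Contract the teeth and add $xy$. Each port accounts for at most one edge end. Hence $o_1,o_2,Y,U_{jk}$ have degree at most one, and the other nodes have degree at most two. Moreover $U_{ik}$ is adjacent to a leaf. A cycle would therefore be a loop at $U_{ij}$, but $x$ and $y$ lie in different teeth.

### Core states

**(C1)** *Let $x$ be a core vertex, and let $r\in T_{12}$ and $r'\in T_{34}$ be inputs different from $x$. Some core state has $x,r,r'$ free, with $r$ and $r'$ in different components.*

Consider the permutations of $\{1,2,3,4\}$ preserving $\{12,34\}$. They act transitively on $\{T_{12},T_{34}\}$, and on the eight ports of the other four teeth. So we may assume $x\in T_{12}$ or $x\in T_{14}-v_{14}$. Isolate $T_{12}$ and use the links
$$T_{14}-T_{13}-T_{23}-T_{24}-T_{34}.$$

**(C2)** *Each core tooth is isolated in a core state in which an input outside that tooth is free.*

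For $T_{12}$ use the state above. For $T_{13}$ use $T_{12}-T_{14}-T_{24}-T_{23}-T_{34}$. The other cases are symmetric.

### Proof of Proposition 7

**Step 1: the optimum on $D$ is $\rho+1$.** A heavier forest must contain $\rho$ network edges, the valve, and an edge at $u$. In particular, (1) is tight everywhere.

Because of the valve, $v_{13}$ and $v_{23}$ neither are absorbed nor end links. So $H_1$ and $H_2$ give the links $T_{14}-T_{12}-T_{24}$. A link $T_{14}-T_{24}$ would close a cycle. So would a link $T_{13}-T_{23}$, through the valve. Therefore both $H_3$ and $H_4$ have a link at $T_{34}$.

Now $T_{12}$ and $T_{34}$ each have two links, so no input ends a link. By (A1), $u$ has no edge, a contradiction.

Two kinds of forests have weight $\rho+1$. In describing them, and below, amplifiers that are not mentioned are closed.

- A *closed forest* consists of the valve and the core state with links $T_{23}-T_{34}-T_{24}-T_{12}-T_{14}$. In it, $u$ is isolated.
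- An *active forest* is a state of the network with one amplifier made active.

**Step 2: the weights are rigid on $D$.** Let $b$ be level.

Any configuration from (A3) or (A4) in an amplifier $A$ extends to an optimal forest. To see this, use (C1) to free both inputs of $A$, in different components, together with an input of another amplifier. Activate the latter.

With (C2), this shows that each tooth is isolated in an active forest. The network is connected, so Lemma 6 shows that $b$ has a common value $\beta$ on the network edges.

Next let $xy$ be a zero pair, with $y$ in the interior of $A$. If $x$ is in that interior or is an input of $A$, then $xy$ is addable to an optimal forest by (A4).

Otherwise, let $r$ be the input of $A$ that (A2) uses for $y$, or any input of $A$ if none is used. If $x$ is in the core, put $\tilde x=x$. If $x$ is interior to another amplifier, let $\tilde x$ be the input chosen for $x$ in the same way. Some amplifier $A'\ne A$ does not have $\tilde x$ as an input. Let $r'$ be the input of $A'$ that is not in the tooth of $r$.

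Use (C1) to free $\tilde x,r,r'$. Activate $A'$ at $r'$ and use the states from (A2). The component of $y$ stays inside the interior of $A$, so $xy$ is addable. Thus $b$ vanishes on all zero pairs.

Write the common value of $b$ on optimal forests as $\beta\rho+\gamma$. By the closed forest, $b$ has value $\gamma$ on the valve. By the active forests, $b_{uc}+b_{uo_3}=\gamma$ for each private $c\in U_{12}$ of each amplifier.

By (C1), we can also open any two amplifiers and join $u$ to their two vertices $o_3$. As there are three amplifiers, $b$ equals $\gamma/2$ on all edges from $u$ to outputs.

Finally, take a closed forest and replace the state of one amplifier by the active configuration without its input link. The weight is $(\rho-1)+1+1$, so this forest is optimal. Hence $\beta(\rho-1)+2\gamma=\beta\rho+\gamma$, which gives $\gamma=\beta$.

**Step 3: the missing core pairs lift to integers.** Lift them one at a time. Suppose the coefficients obtained so far are integers. Let $e$ be the next pair, and let $F$ attain the maximum in the lifting formula. Delete all zero pairs from $F$.

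Suppose $s(F)\notin\mathbb Z$. Then $u$ has exactly one edge, and it goes to an amplifier $A$. Let $\rho_A$ be the number of edges in a state of $A$, and let $k$ be the number of absorbed inputs of $A$. By (1), $F$ has at most $\rho_A+k$ edges in $A$. Remove these edges and the edge at $u$, and replace them as follows.

- If some input $o_i$ had exactly one edge in $J_i$, use the configuration active at $o_i$. If the other input was absorbed, insert it into the link of its handle. The new weight is $\rho_A+k+1$, while the removed weight was at most $\rho_A+k+\frac12$.
- Otherwise use the closed state, again inserting the absorbed inputs. The new weight is $\rho_A+k$. By (A1), the removed weight was at most $\rho_A+k-\frac12$.

The new part is a path that meets the rest of $F+e$ in at most one vertex, whose degree is unchanged. So we obtain a heavier forest to which $e$ is addable, a contradiction. Hence $s_e\in\mathbb Z$.

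**Step 4: the remaining pairs.** Lift the missing pairs $ux$. Their coefficients are nonnegative multiples of $\frac12$. Each $x\neq u$ is free in an active forest, since its tooth can be isolated. Deleting a suitable edge at $u$ costs $\frac12$ and makes $ux$ addable. Hence $s_{ux}\le\frac12$. Finally, $u$ is free in a closed forest. ∎

### Proof of Theorem 3

Take $|X|=58$ and $|Z|=n-58$. By Lemma 5 and rigidity, $G_s$ is a facet of $S_n$. Let $a\cdot\xi\ge\alpha$ be its TT form.

Put $\Omega=\{x:s_{ux}=\frac12\}$. This set contains the outputs and misses $Z$. Since $\sigma$ is an integer, *in every tight tour, both or neither of the neighbors of $u$ lie in $\Omega$.*

Let $a^+$ be the 0-node lifting at $u$. It is metric, so shortcutting $u$ or $u'$ in a tight tour gives a tight tour of the original inequality. We claim that every tight tour for $a^+$ satisfies
$$\sum_{x\in\Omega}(\xi_{ux}-\xi_{u'x})=0.\tag{2}$$

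If $u$ and $u'$ are adjacent, this follows by shortcutting $u'$.

Otherwise write the tour as $u,p,\dots,p',u',q',\dots,q$. Shortcutting $u'$ shows that $p$ and $q$ agree on membership in $\Omega$. Shortcutting $u$ shows the same for $p'$ and $q'$. Reversing $p,\dots,p'$ does not change the cost, and then shortcutting $u'$ shows the same for $p'$ and $q$. So (2) holds.

If $a^+$ defined a facet, the left side of (2) would be a linear combination of $a^+$ and degree vectors. Taking the part that is antisymmetric under $u\leftrightarrow u'$, it would be a multiple of $d_u-d_{u'}$. This is impossible because $\emptyset\ne\Omega\ne V-u$. ∎

## 4. Proof of Theorem 1(b)

### 4.1 Encoding by additions

Translate $Q$ into the nonnegative orthant. Add a common constant to the $\ell_j$ and scale them so that $0\le\ell_j\le1/(6m)$ on $Q$. This does not change $\Delta$.

Homogenize with a variable $w_0$. Add variables $w_1,\dots,w_m$ for the $\ell_j$, and add slack variables. The cone over $Q$ becomes the set of nonnegative solutions of a homogeneous system of integer equations.

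Write each equation with nonnegative coefficients on both sides. Compute both sides by repeated doubling and addition, using new variables; this reduction is standard (compare [DO]). The equation $w_*+w_*=w_*$ provides a zero variable, and $w_i+w_*=w_j$ expresses equality.

So the cone over $Q$ is linearly isomorphic to
$$K=\{w\ge0:\ w_i+w_j=w_k\ \text{ for }(i,j,k)\in\mathcal A\},$$
where the system has polynomial size. On $K$ we have
$$0\le w_j\le w_0/(6m)\qquad(1\le j\le m).\tag{3}$$
The subdivision $\Delta$ is given by $\max(w_1,\dots,w_m)$.

### 4.2 The main hub

Apply Proposition 7 with the following private vertices in the first amplifier: $c,r_1,\dots,r_m$ in $U_{12}$, and $c_0,r_0$ in $Y$. For $j\ge1$, the vertex $r_j$ is a *twin* of $c$, meaning that they have equal weights to all other vertices. Also $r_0$ is a twin of $c_0$, because closed forests show that $s_{ur_0}=s_{uc_0}=0$.

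Form $X^*$ by adding two copies $u',u''$ of $u$. Give them the same weights to $X-u$ as $u$ has, and give weight $1$ to the three pairs of copies. Call the result $s^*$.

Suppressing a copy means deleting it and joining its neighbors if it has two. This loses weight at most $1$. Conversely, in any forest we can expand $u$ into a path through the three copies. So the optimum is $\sigma^*=\sigma+2$, and every vertex is free in an optimal forest.

**(H1)** *$s^*$ is rigid.*

Let $b$ be level. Expanding an isolated $u$ in all orders shows that $b$ has one value $\kappa$ on the pairs of copies. Each pair $ux$ lies in an optimal forest on $X$. Expand that forest, and exchange the middle copy with the copy adjacent to $x$. This shows $b_{ux}=b_{u'x}=b_{u''x}$. Hence $b$ is level on $E(X)$ and equals $\beta s$ there.

Now open two amplifiers. Activate one using $u$, and the other using the path $u'u''$ in place of $u$. The weight is $\rho+3=\sigma^*$. So $\beta(\rho+2)+\kappa=\beta(\rho+1)+2\kappa$, which gives $\kappa=\beta$.

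**(H2)** *None of $u,r_0,\dots,r_m$ is isolated in an optimal forest.*

An isolated one can be inserted next to its twin or copy, gaining exactly $1$.

**(H3)** *For $j\ge1$, the vertices $u$ and $r_j$ are not both free in an optimal forest.*

If they were, they would be the two ends of one path, since $s^*_{ur_j}>0$. Suppressing $u'$ and $u''$ gives an optimal forest on $X$ with the same property. By parity, the single edge at $u$ has weight $0$. Replacing it by $ur_j$ gains $\frac12$, a contradiction.

**(H4)** *For $0\le j\le m$ and $x\ne r_j$, some optimal forest has both $x$ and $r_j$ free, unless $j\ge1$ and $x\in\{u,u',u''\}$. Any two of $u,u',u''$ can be free together.*

If $x$ is in the tooth of $r_j$, isolate that tooth. For any other $x\in X-u$, the pair $xr_j$ is a zero pair, and Step 2 showed that it is addable. For the remaining assertions, expand a closed forest in which $r_0$ is the free end of $Y$.

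### 4.3 Hubs and wires

We define weights $s(w)$ depending linearly on $w$. There are three kinds of disjoint *hubs*:

- the set $X^*$, with weights $w_0s^*$;
- for each variable $w_i$, a clique $V_i$ with edge weight $w_i$, consisting of three private vertices and one terminal for each wire attached to it;
- for each $(i,j,k)\in\mathcal A$, a triangle with edge weight $w_k$.

A *wire* joins two *terminals* $v,v'$ in different hubs. It has seven new interior vertices, arranged in
$$\text{handles }\{v,p,g\},\ \{v',p',g'\}\quad\text{and teeth }\{p,q\},\ \{g,h,g'\},\ \{p',q'\}.$$
Its *resting* state is the path $q\,p\,g\,h\,g'\,p'\,q'$.

For each $(i,j,k)\in\mathcal A$, run wires from $V_i,V_j,V_k$ to the three vertices of its triangle. For $0\le j\le m$, run a wire from $V_j$ to $r_j$. All edges of a wire from $V_i$ have weight $w_i$.

For $1\le j\le m$, let $p_j,g_j$ be the neighbors of $r_j$ in its wire. Add the edges $up_j$ and $ug_j$, with weight $w_j$. Thus $u$ can replace $r_j$ as the terminal of that wire. All other pairs have weight zero.

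Call a forest in a hub *full* if it is a Hamiltonian path of the clique or triangle, or an $s^*$-optimal forest of $X^*$. Full hub forests together with resting wires form a forest. Its weight $\tau(w)$ is linear in $w$.

**Lemma 8.** For $w\in K$, every forest $F$ has weight at most $\tau(w)$.

*Proof.* By (1), a wire without its extra edges at $u$ has at most six edges of $F$, plus one for each absorbed terminal. Charge each excess edge to the hub of that terminal. Charge the extra edges at $u$ to $X^*$. We show that each hub, with its charges, contributes at most its full weight.

For $V_i$ this follows from (1).

Suppose $\nu$ vertices of the triangle of $(i,j,k)$ are absorbed. The triangle loses at least $\min(\nu,2)\,w_k$. This covers the charges, because $w_i,w_j\le w_k$ and $w_i+w_j+w_k=2w_k$.

Let $F^*$ be the restriction of $F$ to $X^*$. If $r_0$ is absorbed, reinsert it next to its twin. This accounts exactly for its charge and leaves the degrees of $u,r_1,\dots,r_m$ unchanged. The remaining charges total at most $3\sum_{j=1}^m w_j\le w_0/2$, by (3). If $F^*$ is not optimal, it loses at least $w_0/2$, which covers them.

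If $F^*$ is optimal, then (H2) and (H3) show that $F$ has at most one edge from $\{u,r_j\}$ to $\{p_j,g_j\}$. Use the end of that edge, if there is one, as the terminal when applying (1). It is not absorbed, so no charge arises. ∎

### 4.4 The normal cone

Fix $w^\circ$ in the relative interior of $K$. From now on, "optimal" and "level" refer to $s(w^\circ)$. Any forest made of full hub forests and wire states is optimal. Wires that are not mentioned are resting.

**(W)** *Each interior vertex of a wire is an end of a component contained in the interior, in a state that links at most one terminal.*

For $q$ use the resting state. For $p$ replace the link $pg$ by $vg$. For $g$ or $h$ replace it by $vp$. The other vertices are symmetric.

In particular, every vertex is free in some optimal forest.

**Lemma 9.** Every level vector $b$ equals $s(\beta)$ for some real solution $\beta$ of the equations $\mathcal A$.

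*Proof.* With all wires resting, the hub forests vary independently. So on each hub, $b$ is a multiple of the all-ones vector or, by (H1), of $s^*$.

Consider one wire, and make both its terminals free in their hubs. Each of its teeth can be isolated. By Lemma 6, $b$ is constant on its edges. Using $u$ as terminal extends this to the extra edges.

Every nonadjacent pair $xy$ within a wire, terminals included, is addable to an optimal forest. Up to symmetry, the cases are:

| $x$ | $y$ | links |
|---|---|---|
| $v$, $p$ or $q$ | $v'$, $p'$ or $q'$ | skip the terminal or tooth of $x$, and that of $y$ |
| $v$ | $q$, $h$ or $g'$ | $pg,\ v'p'$ |
| $p$ or $q$ | $h$ or $g'$ | $vg,\ v'p'$ |
| $q$ | $g$ | $vp,\ v'p'$ |

This also applies with $u$ as terminal.

Now suppose $x$ and $y$ lie neither in a common hub nor in a common wire. Replace each one that is interior to a wire by the terminal that (W) needs, or by any terminal if none is needed. Where there is a choice, use $r_j$ rather than $u$, unless the other vertex is $u'$ or $u''$.

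We obtain two distinct hub vertices. They can be free together: this is clear in different hubs and in cliques, and it follows from (H4) in $X^*$. With the states from (W), the pair $xy$ is addable. So $b$ vanishes on all pairs other than hub pairs and wire edges.

It remains to compare the constants. Let $\beta_i$ be the value of $b$ on $V_i$. A terminal in $V_i$ is an end of a full hub forest. Deleting its edge and inserting it into the resting link of its wire preserves the weight. Hence that wire has constant $\beta_i$. The same move at $r_0$, starting from a closed forest, shows that $b=\beta_0s^*$ on $X^*$.

Let $\theta$ be the constant on the triangle of $(i,j,k)$. Absorbing only the terminal of the wire from $V_k$ preserves the weight, so $\theta=\beta_k$. Absorbing all three terminals also preserves it, so $2\theta=\beta_i+\beta_j+\beta_k$. Hence $\beta_i+\beta_j=\beta_k$. ∎

Add a set $Z$ of at least three further cities, and let $G=G_{s(w^\circ)}$.

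A nonzero $s(\beta)$ has at least three nonzero entries. So by Lemma 9 no unit vector is level, and therefore every pair outside $Z$ lies in an optimal forest. By Lemma 5(a), $G$ is good.

For a tour $\xi\in G$, the linear function $\tau(w)-s(w)\cdot\xi$ is nonnegative on $K$ and vanishes at $w^\circ$. So it vanishes on all of $K$. Thus every $s(w)$ with $w\in K$ attains its maximum throughout $G$.

Conversely, by Lemmas 5 and 9, a vector attaining its maximum throughout $G$ is congruent modulo $\mathcal D$ to $s(w)$ for a unique $w\in K$.

Let $\Phi\in\mathcal C_n$ be conjugate to $G$. We have shown that $w\mapsto-s(w)$ modulo $\mathcal D$ is a linear isomorphism from $K$ onto the cone over $\Phi$. It induces a projective isomorphism $Q\to\Phi$.

### 4.5 The subdivision

The set $E^v(-s(w))$ consists of the pairs attaining
$$\mu_v(w)=\max_{xy}\,t_{v,xy}(s(w)).$$
Replacing a non-neighbor of $v$ by a vertex of $Z$ never decreases $t_{v,xy}(s(w))$. We compute $\mu_v$ on $K$.

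- For $v\in Z$, we have $\mu_v=0$.
- For other $v\notin X^*$, a private vertex has $\mu_v$ equal to the weight of its clique. A port has $\mu_v$ equal to the weight of its handle plus that of its tooth or hub.
- For $v\in X^*\setminus\{u,r_1,\dots,r_m\}$, all weights among $v$ and its neighbors are fixed multiples of $w_0$. Hence so is $\mu_v$.
- Let $v=r_j$ with $j\ge1$. Pairs avoiding $p_j,g_j$ give a maximum $\kappa w_0$ with $\kappa\in\frac12\mathbb Z$. The other pairs give at most $w_0+w_j$, and $cg_j$ attains this. By (3), one of these two functions dominates throughout $K$.
- Let $v=u$. Pairs avoiding all $p_j,g_j$ give at most $w_0$. A pair containing $p_j$ or $g_j$ gives at most $w_0+w_j$, and $u'g_j$ attains this.

So $\mu_v$ is linear on $K$ for every $v\ne u$, while
$$\mu_u(w)=w_0+\max(w_1,\dots,w_m).$$

On the cone over an open cell of $\Delta$, each function $\mu_v(w)-t_{v,xy}(s(w))$ is linear and nonnegative. So it vanishes everywhere or nowhere there, and all the sets $E^v$ are constant on the cell.

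Conversely, $u'g_j\in E^u$ exactly when $w_j$ attains the maximum. So $E^u$ and the face of $Q$ together determine the cell of $\Delta$. By (T1), the two subdivisions agree.

Apart from $Z$, the number of cities is linear in the number of variables and equations. This proves Theorem 1. ∎

**Proof of Corollary 2.** Let $m=2d+1$, and let $\eta$ be the largest power of two with $4\eta\le1/(6m)$. Take $Q=[0,4\eta]^d$ with coordinates $q_i$, and take the functions $3\eta$, $q_i$ and $4\eta-q_i$.

The cell $[\eta,3\eta]^d$ has $2^d$ vertices, all interior to $Q$. The encoding needs $O(\log d)$ equations to define $\eta w_0$, and $O(d)$ further equations. So $n_0=O(d)$.

By (T2), these vertices give $2^d$ TT facets of $P_n$. Each meets $S_n$ exactly in the face $G$, which has codimension $d+1$. ∎

## 5. Proof of Theorem 4

Let $n=8$, and write $\delta(U)$ for the incidence vector of the cut of $U$. Let $B$ consist of the subtour inequalities $\delta(U)\cdot\xi\ge2$ for $2\le|U|\le6$, and the comb inequalities $a\cdot\xi\ge10$ and $a'\cdot\xi\ge10$, where
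$$a=\delta(135)+\delta(12)+\delta(34)+\delta(56),$$
$$a'=\delta(147)+\delta(12)+\delta(34)+\delta(78).$$
All these inequalities are TT and define facets of $S_8$ [GP]. So they define NR facets.

**$R_B$ is not parsimonious.** We have $E^1(a)=\{23,25\}$ and $E^1(a')=\{24,27\}$. These sets are disjoint, and the triangle slacks of a cut are $0$ or $2$. Hence $f=a+a'-d_1$ is metric. Under the degree equations, $B$ implies $f\cdot\xi\ge18$.

Let $\xi^1$ equal $\frac12$ on the triangles $135$ and $268$, equal $1$ on $12,56,34,47,78$, and vanish elsewhere. It consists of two half-weight triangles joined by three paths, so it satisfies the degree equations and the subtour inequalities. Also $a\cdot\xi^1=9$ and $a'\cdot\xi^1=10$.

Let $\xi^2$ be the image of $\xi^1$ under $(3\,4)(5\,7)(6\,8)$. This permutation exchanges the two combs. Obtain $\xi$ from $\frac12(\xi^1+\xi^2)$ by adding $\frac12$ on the pair $12$. Then $a\cdot\xi=a'\cdot\xi=10$, so $\xi\in R_B$. But $f\cdot\xi=17.5$.

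**For each good face $G$ and each $v$, the members of $B$ that are tight on $G$ have a common pair in their sets $E^v$.**

First, at most one comb is tight on $G$. Tightness of a comb on a tour means equality in (1) for its handle and teeth. A tour through $57$ that is tight for both combs would therefore contain $12$, $13$ and $14$, which is impossible.

Write each tight subtour inequality using the side $U$ that avoids $v$. Deleting $v$ from a tour of $G$ leaves a path on which each such $U$ is a proper interval. If two such sets overlapped without being nested, no tour of $G$ would have an edge between their differences, contrary to goodness.

So the maximal such sets, together with the remaining singletons, partition $V-v$ into at least two blocks. A pair joining different blocks lies in $E^v$ of every tight subtour inequality.

Suppose now that the comb $a$ is tight on $G$; the case of $a'$ is symmetric. The pairs of $E^v(a)$ form a connected graph. For $v\le6$ it is a star centered at the other vertex of the tooth of $v$. For $v\in\{7,8\}$, the other of these two vertices is paired with every vertex.

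If no pair of $E^v(a)$ joins two blocks, all its pairs therefore lie in one block $U$. Take a tour of $G$ through some $xy\in E^v(a)$. Moving $v$ into $xy$ cannot decrease the value of $a$. So the two neighbors of $v$ form a pair of $E^v(a)$, and both lie in $U$. This is impossible for a proper interval, and the claim follows.

**Every component of $\mathcal G_B$ contains an NR facet.** We use the monotone path argument of [T, §5]. By the claim and (T1), the vertices of any face $\Phi\in\mathcal C_8$ that belong to $B$ lie in one closed cell of $\mathcal R_8$.

Let $p\notin B$ be a vertex of $\mathcal R_8$ in the relative interior of $\Phi$. If $\dim\Phi=0$, then $p$ gives an NR facet.

Otherwise, $p$ is not in the convex hull of the $B$-vertices of $\Phi$, since a vertex of the complex is extreme in every cell containing it. Choose a linear function $\psi$ that is nonconstant on $\Phi$ and larger at $p$ than at all these vertices.

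Every vertex of the subdivision in the relative interior of $\Phi$ has a neighbor in $\Phi$ with larger $\psi$. So an increasing path from $p$ reaches the boundary of $\Phi$ while avoiding $B$. By induction on $\dim\Phi$, it continues to an NR vertex outside $B$. By (T2), this is a path in $\mathcal G_B$. ∎
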